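# Optimal squares and unbounded computation in planar temperature-1 self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a planar temperature-1 tile system with $O(\log(N/\delta)/\log\log(N/\delta))$ tile types assembles an exact $N\times N$ square with probability at least $1-\delta$. This improves the bound $O(\log N+\log\frac1\delta)$ of Furcy and Summers. For constant or polynomially small $\delta$ it is optimal for almost all $N$. We also show that one finite planar temperature-1 tile set simulates the entire run of a Turing machine, finite or infinite, with polynomial overhead and arbitrarily small total error. The simulation of Cook, Fu and Schweller required a time bound in advance. Finally, we reduce the tile complexity of their general planar simulation of zig-zag systems.

## 1. Introduction

A tile type is a non-rotatable unit square with a glue label on each side. At temperature 1, a tile may attach at an empty site of $\mathbb Z^2$ if one of its non-null glues equals the facing glue of a neighbouring tile. Growth starts from a seed, which is a single tile unless stated otherwise. At each step, one of the possible attachments (site, type) is chosen uniformly at random.

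This is the model of [4, 6]. All types have equal concentration, and every type is counted. As in [4], a system assembles a shape when its terminal assembly occupies exactly that set of sites. Logarithms are to base 2.

### Previous results

Cook, Fu and Schweller [4] proved the following in this model.

1. Consider a temperature-2 *zig-zag* system with tile set $T$, with $\sigma$ north/south glues of strength 1, and with $r$ tiles in its terminal assembly. It can be simulated with error probability $\varepsilon$ using $O(|T|\log\sigma\,\log(r/\varepsilon))$ types.
2. An $N\times N$ square can be assembled with probability $1-\delta$ using $O(\log^2N+\log N\log\frac1\delta)$ types. For $\delta<1/2$ and almost all $N$, $\Omega(\log N/\log\log N)$ types are necessary.
3. A fixed Turing machine that halts within $t$ steps can be simulated with error probability $\varepsilon$ using $O(\log t+\log\frac1\varepsilon)$ types.

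Furcy and Summers [6] improved the upper bound for squares to $O(\log N+\log\frac1\delta)$. To my knowledge this is the best previous bound, and items 1 and 3 have not been improved.

At temperature 1, the optimal order $\log N/\log\log N$ was known in three dimensions, by work of Furcy, Micka and Summers [5]. In the plane, Ivanov and Regnault [7] showed that a system with a unique terminal assembly needs $\Omega(N)$ types.

### New results

**Theorem 1 (squares).** For all $N\ge2$ and $0<\delta\le1/2$ there is a planar temperature-1 system with
$$O\!\left(\frac{\log(N/\delta)}{\log\log(N/\delta)}\right)$$
tile types that assembles $\{0,\dots,N-1\}^2$ with probability at least $1-\delta$.

Combined with the lower bound in item 2, this gives tile complexity $\Theta(\log N/\log\log N)$ for almost all $N$, whenever $N^{-c}\le\delta<1/2$ with $c$ fixed. I do not claim optimality for smaller $\delta$.

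In the next theorem, a *row* is a horizontal strip of height $h$.

**Theorem 2 (unbounded computation).** There is an absolute constant $C$ with the following property. For every one-tape Turing machine $M$ and integer $h\ge5$, there is a planar temperature-1 tile set with $O_M(h)$ types that works for all inputs, as follows.

Given an input $x$, choose a power of two $J\ge\max(2,|x|)$. The seed is a row of $O_M(hJ^4)$ tiles spelling out the initial configuration. With probability at least $1-Ch^{-h}/\sqrt J$, both of the following hold.

* **(a)** All configurations of the run are written, in order. The configuration after $t$ steps appears within the first $8(J+t)^4$ rows, and these rows contain $O_M(h(J+t)^8)$ tiles.
* **(b)** The assembly is finite if and only if $M$ halts. In that case it contains one verdict tile, accept or reject, and the verdict is correct.

The seed can be replaced by a single tile at the cost of $O_M(J^4)$ further types.

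With $h=5$, one fixed tile set therefore achieves any error $\varepsilon>0$ by padding the seed. For a fixed input and a single seed tile, $O(\log\frac1\varepsilon/\log\log\frac1\varepsilon)$ types suffice as $\varepsilon\to0$, regardless of the running time.

**Theorem 3 (zig-zag systems).** In the setting of item 1, let $r\ge2$, $0<\varepsilon\le1/2$ and $b=\lceil\log(\sigma+2)\rceil$. There is an $h=O(\log(r/\varepsilon)/\log\log(r/\varepsilon))$ such that the zig-zag system can be simulated with probability at least $1-\varepsilon$, in blocks of width $O(b)$ and height $h$, using $O(|T|(b+h))$ types.

Thus the product in item 1 becomes a sum with a smaller second term. Our blocks have smaller area than those of [4], although theirs have constant height.

### Methods and credit

We read a bit by a race between two paths, as in [4]. Biasing a choice by duplicating types is suggested in a footnote of [4] and used in [3]. We lengthen one path and duplicate the other at the same time, which gives error $h^{-h}$ from $O(h)$ types.

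Storing logarithmically many bits per type goes back to [1, 9] and is also used in [5]. We can afford only a constant number of reliable readers, so we retrieve the stored bits by random sampling.

For Theorem 2, we turn reading errors into erasures and store the tape in a queue of runs of growing length. Çapuni and Gács [2] treat Turing machines under much more general noise. We do not use their construction.

## 2. Compiling programs into tiles

### 2.1 Programs

A head moves on a grid of *cells*, heading east or west. A *program* is a finite set of instructions with specified successors. There are six kinds of instruction.

* **pass:** Move forward one cell.
* **mark:** Mark the current cell and move forward.
* **coin:** Move forward and choose one of two successors uniformly.
* **test:** Inspect the cell below, move forward, and choose the successor according to the report. A marked cell is always reported *closed*. Any other cell, visited or not, is reported *open* with probability $1-q$ and closed with probability $q$. We call the latter event a *miss*.
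* **turn:** Move up one cell, reverse the heading, and move forward one cell.
* **halt.**

All random choices are independent. No cell is visited twice. We assume that the first instruction is a pass.

**Lemma 4.** For every integer $h\ge5$ there is a $q\in(0,h^{-h}]$ such that the following holds. A program with $s$ instructions, of which $s'$ are tests or turns, is executed with miss probability $q$ by a tile system with $O(s+h(s'+1))$ types. Each cell is a rectangle of width 6 and height $h$. The limiting assembly occupies exactly the visited cells, together with two sites just above each marked cell.

*Proof.* Let every possible attachment occur at rate 1 in continuous time. The sequence of attachments then has the required distribution. The total rate is at most linear in the number of tiles, so there is no explosion. Almost surely, no attachment remains possible forever.

Every non-seed type has one input side and some output sides. Each label serves a single direction of travel. For example, a label may occur only as an output on east sides and as an input on west sides. By induction, every tile attaches through its input side, and no input glue is ever exposed.

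Each instruction has a gadget for each heading. We describe the eastward gadgets on the sites $\{0,\dots,5\}\times\{0,\dots,h-1\}$. The westward gadgets are their mirror images.

A gadget is entered at $(0,h-1)$ through a glue naming the instruction and heading. Its exit glue names the successor and its heading. The paths inside it use private types and glues. The one exception is a shared chain of $h-1$ types, called a *curtain*, which hangs from a tile in the top line of a cell and fills the column below it within that cell.

* **pass:** A path runs along the top line, with curtains in all columns.
* **halt:** The same, without an exit glue.
* **coin:** There are two copies of the pass gadget, with the same entry glue and different exit glues.
* **mark:** As for pass, but the path makes the detour $(2,h-1),(2,h),(3,h),(3,h-1)$. This *bump* occupies the sites $(2,0),(3,0)$ of the cell above.
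* **turn:** The path runs east to $(4,h-1)$, down to $(4,0)$, east to $(5,0)$, up to $(5,2h-1)$, and west to $(0,2h-1)$, where it exits. Curtains fill the remaining columns of both cells.

The **test** gadget is shown for $h=5$, with curtains drawn as `|`.

```
line 4    a a s s c c
line 3    | a s s c |
line 2    | a s s c |
line 1    | F s s X |
line 0    | f f f f |
```

The path `a` runs to $(1,h-1)$ and down to the fork $F=(1,1)$. Two branches then compete for the site $X=(4,1)$.

* The *slow* branch runs from $(2,1)$ up column 2, down column 3 to $(3,1)$, and on to $X$. It has $2h-1$ tiles.
* The *fast* branch is $(1,0),(2,0),(3,0),(4,0),X$. Each of its five tiles comes in $h$ distinct types. These differ only on an unused side, where each has a label that occurs nowhere else.

Each branch continues from $X$ with its own copy of the path `c`, up to $(4,h-1)$ and east to $(5,h-1)$. The fast branch reports open and the slow branch reports closed. The slow tile at $X$ also has a south output for a single *cap* tile at $(4,0)$.

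Call the chain of tiles leading from the seed through successive exits the *main path*. A bump lies on the main path, so it is in place before the next row begins. It obstructs only a fast branch or the last tile of a curtain. In particular, a test above a marked cell reports closed.

Above an unmarked cell, the branches advance independently at rates 1 and $h$. Imagine both continuing indefinitely. Each successive step is slow with probability $1/(h+1)$, independently of the past. The slow branch wins exactly when at least $2h-1$ of the first $2h+3$ steps are slow. Hence
$$q\le\binom{2h+3}{4}(h+1)^{1-2h}\le(h+1)^{5-2h}\le h^{-h}.$$

The losing branch grows until it is blocked. Together with the cap, the curtains and any bump, it completes the cell. Tests and turns cost $O(h)$ types each, the other instructions cost $O(1)$ each, and the curtain costs $h-1$. ∎

### 2.2 Words

Fix a finite alphabet $\Sigma$. Divide each row of cells into vertically aligned *blocks*, each with two halves of $|\Sigma|+1$ cells. Label the cells of each half, from left to right, by the elements of $\Sigma\cup\{*\}$.

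When the head crosses a block, it reads in the first half it meets and writes in the second. Headings alternate, so it reads the half in which the previous row wrote. It turns in the cell just beyond a block.

* To **write** $a$, mark every cell of the half except cell $a$.
* To **read**, test the cells labelled by $\Sigma$. If the previous row wrote $a$ in this block, the result is $a$ with probability $1-q$. Otherwise every test reports closed, which we call an *erasure*. A wrong letter is never returned.
* To **probe**, test only cell $*$. If the previous row wrote in this block, the report is closed. Otherwise it is open with probability $1-q$.

Either half may be skipped using passes.

A finite-state machine that sweeps back and forth over a word is thus a program of constant size. If there are no misses, flags on the first and last letters tell it where to turn.

A *round* is an eastward row followed by a westward row. Without misses, a one-tape Turing machine can be simulated at one step per round. The eastward row performs the step, and the westward row completes it if the machine moves left.

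## 3. Squares

### 3.1 A ruler

**Lemma 5.** There is a constant $R_0$ such that the following holds. Let $R\ge R_0$ have $n$ binary digits, and let $h\log h\ge n$. There is a program with $O(h)$ instructions, only $O(1)$ of which are tests or turns. When run without misses, it has the following properties with probability at least $1-h^{-h}$.

1. It starts eastward in cell $(0,0)$, makes exactly $R$ rounds, and halts in cell $(0,2R-1)$. All its turns at the west end are in cell column 0.
2. The cell above every marked cell is visited.
3. The rows of round $t$ are at most $h(1+\min(t,R+1-t))$ sites wide.

*Proof.* Pad the binary expansion of $R$ and split it into $2^a$ entries $w_i$ of $b$ bits each, indexed by $i\in\{0,1\}^a$. We choose $a$ and $b$ as follows.

* If $h\ge n^2$, take $a=0$ and $b=n$.
* Otherwise let $a=b$ be the least integer with $a2^a\ge n$. Then $2^a\le n$ for $n\ge4$. Also $(a-1)2^{a-1}<n\le h\log h$, so $2^a<2h$.

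A *sample* is the word "$i:w_i;$" for a uniformly random $i$. We claim that a sample can be written with $O(h)$ instructions and no tests or turns.

In the first case, we write it directly. In the second case, a binary tree of coins of depth $a$ chooses and writes $i$. For each binary string $u$ of length at most $a$, there is a routine that writes the first bit of $u$ and continues with the routine for the rest of $u$. The routine for the empty string writes the semicolon and exits. Leaf $i$ of the tree writes the colon and continues with the routine for $w_i$. This takes $O(2^a)=O(h)$ instructions in all.

The rest of the program is a finite-state sweeping machine that does not depend on $R$ or $h$. Its word has several tracks and initially has one letter. Numbers are stored with the least significant bit at the left.

*Phase 1.* One track counts the rounds and is incremented in every eastward row. On the other tracks we simulate a fixed Turing machine that may ask for a sample to be appended to the word. It learns $a$ from the first sample and asks for samples until it has seen every index. It then concatenates the entries, writing $R$ at the left end of a reserved track.

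If $a=0$, one sample suffices. Otherwise $h<n^2$, and for large $n$ the probability that $n^4$ samples do not suffice is at most
$$n(1-1/n)^{n^4}\le ne^{-n^3}\le h^{-h}.$$
When they do suffice, Phase 1 takes $n^{O(1)}$ rounds. Since $R\ge2^{n-1}$, this is less than $R/2-1$ if $R_0$ is large.

*Phase 2.* The next eastward row subtracts the round count from $R$ and discards everything else. Each later eastward row decrements the result. Each westward row omits leading zeros. After round $t$, the word is therefore the binary expansion of $R-t$. In round $R$, the westward row writes nothing and halts.

This proves property 1. Every written block is crossed by the next row, which proves property 2.

A block is $\beta=12(|\Sigma|+1)$ sites wide, and this is an absolute constant. One round lengthens the word by at most $a+b+O(1)$ letters. For large $n$, in both cases, this is at most $h/\beta$, and also $\beta+12\le h$. So round $t$ has width at most $h(1+t)$, including the two end cells. For $t>R/2$, the word has at most $R+1-t$ letters, so the width is at most $\beta(R+1-t)+12$. This proves property 3. ∎

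### 3.2 Proof of Theorem 1

Let $h\ge5$ be the least integer with $h^h\ge N^2/\delta$. Then $h=O(\log(N/\delta)/\log\log(N/\delta))$, and we will use $O(h)$ types.

Put $R=\lfloor(N-6h)/(2h)\rfloor$. If $R<R_0$, then $N=O(h)$, and we use the deterministic construction with $2N-1$ types from [8]. Otherwise Lemma 5 applies, because $h\log h\ge2\log N$. By Lemma 4, the ruler costs $O(h)$ types.

**The frame.** Modify the ruler in two places. Build its first cell like the upper cell of a turn, entered from below at its bottom-left site. Build its last cell like the lower cell of a turn, exiting upward from its top-left site. The main path then covers the ruler's entire leftmost column of sites.

Starting with the seed at $(0,0)$, grow a hard-coded path up to $(0,3h-1)$. Follow it with the ruler, and then with a hard-coded path up to $(0,N-2)$. The two paths together have fewer than $8h$ tiles.

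Make four copies of this construction with disjoint glues, rotated by successive clockwise quarter-turns about the centre of the square. Let the last tile of each of the first three copies start the next copy. The fourth copy ends at $(1,0)$.

Suppose that all four rulers behave as in Lemma 5. The main path then covers the boundary of the square. Let $(x,y)$ be a site in round $t$ of the left ruler, and put $m=\min(t,R+1-t)$. We have $x<h(1+m)$ and $\min(y,N-1-y)\ge h(2m+1)$. Therefore
$$x<\min(y,N-1-y)-h. \tag{1}$$
The diagonals divide the square into four triangles. By (1), each ruler stays in its own triangle, away from the diagonals. In particular, the rulers do not interfere with one another.

**Filling.** Add four filler types, one for each input side, each with filler outputs on its other three sides. The tile at $(1,0)$ gets a filler output on its north side. Filling begins only after the main path is complete. It therefore cannot affect a race or leave the square.

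Let $I$ be the set of sites of the square that lie neither on the boundary nor in a ruler. Let $D$ be the set of non-boundary sites with $|x-y|\le1$ or $|x+y-N+1|\le1$. The set $D$ is connected, contains $(1,1)$, and lies in $I$ by (1).

Each line of the left ruler is an interval starting at $x=0$. So from any site of $I$ in the left triangle we can walk east within $I$ until we reach $D$. The other triangles are symmetric. Hence $I$ is connected, and the filler covers it.

Filler may also occupy sites of unfinished curtains, caps and losing branches. This leaves no holes. Suppose the terminal assembly had a connected component $K$ of empty sites inside the square. No filler tile is adjacent to $K$. Every site of $K$ lies on an unfinished curtain, cap or losing branch. Follow one of these backward to the first occupied site. That site is adjacent to $K$, so it holds its intended tile. The next tile can then attach, which is a contradiction.

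**Probability.** Couple the actual run with the run that has the same coin outcomes and no misses. In the latter run, all four rulers satisfy Lemma 5 with probability at least $1-4h^{-h}$. They then perform at most $N^2/(6h)$ tests, since test cells are disjoint. The two runs agree unless one of these tests misses. The failure probability is thus at most
$$\left(4+\frac{N^2}{6h}\right)h^{-h}\le N^2h^{-h}\le\delta.\qquad ∎$$

## 4. Unbounded computation

We now prove Theorem 2. Since $q$ is fixed, an infinite run has infinitely many erasures, and the program must tolerate them.

Each tape symbol is stored as a long run of equal letters. While the first run is consumed, two new runs are grown at the other end, each about eight times as long. The runs thereby lengthen quickly enough to survive the noise.

### 4.1 The program

Assume that $M$ has a one-way infinite tape and a non-halting initial state. For $j\ge J$, let $C_j$ be its configuration after $j-J$ steps, with the state attached to the scanned symbol. Then $C_j(u)$ is blank for $u>j$. Let $C_j(0)$ be an end marker. There is a fixed function $f$ with
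$$C_{j+1}(u)=f\bigl(C_j(u-1),C_j(u),C_j(u+1)\bigr).$$

The simulation proceeds in *epochs* $j=J,J+1,\dots$. In epoch $j$, the word has the form
$$\mathsf L\cdots\mathsf L\quad[\text{run }j]\ [\text{run }j+1]\ \cdots\ [\text{run }2j+1]\quad\mathsf R\cdots\mathsf R.$$
For $j\le i<2j$, run $i$ consists of copies of the letter $(C_j(i-j+1),\,i\bmod2)$. Runs $2j$ and $2j+1$ consist of copies of the special letters $\mathsf P$ and $\mathsf Q$, respectively. Runs $j$, $2j$ and $2j+1$ may be empty.

We call the strings of $\mathsf L$'s and $\mathsf R$'s the *sentinels*. The finite control remembers $j\bmod2$ and $C_j(1)$.

Row 0 is written westward. In it, both sentinels and runs $J,\dots,2J-1$ have length $J^3$, and runs $2J$ and $2J+1$ are empty. Each later row is called a *sweep*.

**Repair.** Every sweep replaces each erasure by the last letter successfully read. Initially this is taken to be the letter of the sentinel where the sweep starts.

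Once the head has read a letter of the opposite sentinel, it probes instead of reading. It treats every further block as holding that sentinel letter, up to and including the first block whose probe reports open. This extends the word by at least one letter.

A westward sweep writes the repaired word and turns. An eastward sweep also edits the repaired word as it goes. The parity of the first letter other than $\mathsf L$ tells it whether run $j$ is empty after repair.

**Transfer.** If run $j$ is not empty, replace its first letter by $\mathsf L$. Insert eight $\mathsf P$'s before the first $\mathsf Q$ or $\mathsf R$, and insert eight $\mathsf Q$'s before the first $\mathsf R$. The insertions need a buffer of 16 letters, which is written out before the turn.

**Step.** If run $j$ is empty, then for $u=1,\dots,j+1$ rewrite every letter of run $j+u$ as $(C_{j+1}(u),\,(j+u)\bmod2)$.

A finite control can do this. On entering run $j+u$, it learns $C_j(u+1)$, treating $\mathsf P$ and $\mathsf Q$ as blanks. It remembers the two preceding symbols, starting from the end marker and $C_j(1)$. It also stores $C_{j+1}(1)$.

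The step ends epoch $j$. Runs $2j+2$ and $2j+3$ are created empty. If $C_{j+1}$ is a halting configuration, the program executes an accepting or rejecting halt at the end of the sweep. The entry tile of that instruction is the verdict tile.

We say that a sweep in epoch $j$ *crashes* if one of the following occurs.

* It reads no letter of the opposite sentinel.
* Its repair empties a run $i$ with $j<i<2j$.
* It is eastward, and after repair run $j$ is empty and so is at least one of the runs $2j$, $2j+1$.

Until the first crash, the word has the stated form and the simulation is correct.

### 4.2 The noise

Before each sweep, declare every block, written or not, *bad* independently with probability $q$. We may assume that a read of a written block, or a probe of an unwritten block, fails exactly when the block is bad.

Repair moves each boundary between runs in the direction of the sweep. The distance moved is the number $G$ of consecutive bad blocks just beyond the boundary. Conditionally on all earlier sweeps, $\Pr(G\ge k)=q^k$. Since $q\le5^{-5}$,
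$$\mathbb E\,G^2=\frac{q(1+q)}{(1-q)^2}\le\tfrac32q,\qquad \mathbb E\,q^{-G/2}=1+\sqrt q\le2. \tag{2}$$

**Sentinels.** In the $t$-th eastward sweep, the right sentinel loses $G_t$ letters at its inner end and gains $1+G'_t$ letters at its outer end. Each of the sequences $(G_t)$ and $(G'_t)$ consists of independent variables with the distribution above. Westward sweeps do not shorten this sentinel.

The right sentinel can therefore cause the first crash only if $G_1+\dots+G_t\ge J^3+t-1$ for some $t$. By (2) and Markov's inequality, this has probability at most
$$\sum_{t\ge1}2^tq^{(J^3+t-1)/2}\le q^{(J^3-1)/2}\le q/\sqrt J.$$

The same estimate applies to $(G'_t)$ and to the two corresponding sequences for the left sentinel. So, outside an event of probability $4q/\sqrt J$, the following holds.

> **(A)** No sentinel causes the first crash. Until a crash, the word after $m$ sweeps has length $O(J^4+m)$.

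**Runs.** Let $S_i(m)$ be the total change in the length of run $i$ caused by repair during the first $m$ sweeps. Its increments are zero when the run does not exist, and also after a crash or a halt.

Every other increment is a difference $G-G'$ of the displacements of the run's two boundaries. These displacements may be dependent, but they have the same conditional distribution. Hence $S_i$ is a martingale. Since $(G-G')^2\le G^2+G'^2$, each increment has second moment at most $3q$.

Let $K_i$ be the largest power of two not exceeding $i$. The Kolmogorov–Doob maximal inequality gives
$$\Pr\left(\max_{m\le8K_i^4}|S_i(m)|>\frac{K_i^{11/4}}{20}\right)\le\frac{3q\cdot8K_i^4\cdot400}{K_i^{11/2}}=9600\,q\,K_i^{-3/2}.$$
For each $K=J,2J,4J,\dots$ there are exactly $K$ indices with $K_i=K$. Summing over $i$ shows that, outside an event of probability $O(q/\sqrt J)$, the following holds.

> **(B)** $|S_i(m)|\le K_i^{11/4}/20$ for all $i\ge J$ and all $m\le8K_i^4$.

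### 4.3 Conditions (A) and (B) exclude crashes

Let $n_j$ be the number of transfers in epoch $j$. Put $\ell_i=J^3$ for $J\le i<2J$, and $\ell_i=8n_{\lfloor i/2\rfloor}$ for $i\ge2J$. Once run $i$ is fully grown, and before its consumption begins, its length is $\ell_i+S_i(m)$.

For a power of two $K$, define
$$\eta(K)=\frac1{20}\sum_{K'\in\{J,2J,\dots,K\}}K'^{-1/4},\qquad \eta(J/2)=0.$$
Summing the geometric series gives $\eta(K)<1/3$.

**Claim.** Assume (A) and (B). Every epoch $j$ that begins ends without a crash within the first $8K_j^4$ sweeps, and $|n_j-K_j^3|\le\eta(K_j)K_j^3$.

*Proof.* We use induction on $j$. Let $j\le i<2j$. Either $i<2J$, or epoch $\lfloor i/2\rfloor$ is already over and $K_{\lfloor i/2\rfloor}=K_i/2$. In both cases $|\ell_i-K_i^3|\le\eta(K_i/2)K_i^3$. By (B),
$$|\ell_i+S_i(m)-K_i^3|\le\eta(K_i)K_i^3<K_i^3/3\qquad\text{for }m\le8K_i^4. \tag{3}$$

Consider the sweeps of epoch $j$ that lie among the first $8K_j^4$. Since $K_i\ge K_j$, inequality (3) shows that no run $i$ with $j<i<2j$ is emptied in these sweeps.

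After $n$ transfers, run $j$ has length $\ell_j+S_j(m)-n\ge0$. By (3), this forces $n<\frac43K_j^3$. The same bound holds for the number of transfers in each earlier epoch.

An epoch with $n$ transfers has at most $2n+2$ sweeps, and $\frac83K_j^3+2<4K_j^3$. There are fewer than $2K_j$ epochs from $J$ to $j$. So within the first $8K_j^4$ sweeps, epoch $j$ reaches an eastward sweep in which run $j$ is empty after repair.

At that sweep $n_j=\ell_j+S_j(m)$, and (3) gives the claimed bound on $n_j$. That bound and (B) now give (3) for $i=2j$ and $i=2j+1$ as well. These two runs are therefore nonempty, and the step is performed without a crash. ∎

### 4.4 Proof of Theorem 2

Conditions (A) and (B) both hold with probability $1-O(q/\sqrt J)$, where the implied constant is absolute and $q\le h^{-h}$.

For $t\ge1$, the configuration after $t$ steps is written at the end of epoch $J+t-1$. By the Claim, this happens within $8(J+t)^4$ rows. By (A), each of these rows has $O((J+t)^4)$ blocks. This proves (a). The program halts exactly when $M$ does, which proves (b).

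The program that runs after row 0 has $O_M(1)$ instructions and does not depend on $x$ or $J$. Lemma 4 compiles it into $O_M(h)$ types.

The seed is the set of sites of row 0, including its bumps. It can be built from $O_M(1)$ further types that carry glues only on sides internal to the seed, apart from one exposed glue that starts the first turn. Alternatively, $O_M(J^4)$ passes and marks write row 0 from a single seed tile. ∎

## 5. Zig-zag systems

A temperature-2 system is *zig-zag* [4] if its assembly sequence is unique and each tile is placed either directly north of the previous tile or next to it in the direction of the row. Even rows run east and odd rows run west.

By a *simulation* we mean the following. Certain tile types represent types of $T$. The block corresponding to each tile of the simulated assembly contains exactly one representative, and it represents the correct type. No other representatives occur. In our construction all other blocks are empty, apart from bumps of height one and at most one partly filled block beside the last tile.

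**Proof of Theorem 3.** Let $h\ge5$ be the least integer with $h^h\ge r^2/\varepsilon$. A block consists of a margin cell, two halves of $b$ cells each, and another margin cell.

Assign distinct nonempty subsets of the $b$ positions as *codes* to the strength-1 north/south glues. Every other glue, and the absence of a tile, has the empty code.

For each type $t$ and heading, a routine marks the code of the north glue of $t$ in the second half of the block. The first tile of this routine represents $t$. Let $g$ be the glue of $t$ that faces forward. The program then applies the first of the following rules that fits.

1. If the north glue of $t$ has strength 2 and matches a type $t'$, turn in the margin cell. Pass through the first half of the block above and run the routine for $t'$.
2. If $g$ has strength 2 and matches a type $t'$, pass to the second half of the next block and run the routine for $t'$.
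3. If $g$ has strength 1, enter the next block and determine the code $c$ below its first half. Run the routine for the type that binds to both $g$ and the glue coded by $c$. If there is no such type, halt.
4. Otherwise halt.

Uniqueness of the assembly sequence makes the choice of type unambiguous. It also shows that a tile placed beside $t$ cannot attach by its south glue alone, since it would then have been attachable before $t$ was placed. So, without misses, these rules follow the assembly sequence.

To implement rule 3, fix a heading and a glue $g$. Form the binary prefix tree of those codes $c$ that occur with them in the assembly sequence. Use a test at each branching node and a pass at every other internal node.

Each leaf corresponds to a distinct pair (type, heading), except possibly for one leaf at which the assembly ends. The trees therefore have at most $\min(2|T|+1,\,r)$ leaves in total, and no more branching nodes than leaves.

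The program thus has $O(|T|b)$ instructions, of which $O(|T|)$ are tests or turns. Lemma 4 gives $O(|T|(b+h))$ types. A correct run executes at most $r^2$ tests, so the failure probability is at most $r^2h^{-h}\le\varepsilon$. ∎
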